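\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\title{The mean-field limit of particle systems with adaptive weights: general networks and the sharp condition on the degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lab}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cn}[1]{[\![#1]\!]}
\newcommand{\sn}{\frac1N\sum_{i=1}^N}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\ee}{\mathsf{e}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\maketitle

\begin{abstract}
We prove the mean-field limit for particle systems whose weights follow a general Lipschitz pairwise rule, on networks of any density. The initial laws need no regularity, the single weights need not be small, and the row and column sums of the matrix of connections need not be bounded. We show that a condition of Osgood type on the distribution of these sums is necessary and sufficient for the limit to hold. For bounded row sums we obtain a Lipschitz stability estimate.
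\end{abstract}

\begin{center}
{\bf AMS subject classification:} 35Q83, 35Q70, 35R02, 35R06, 60K35
\end{center}

\noindent{\bf Keywords:} mean-field limit, adaptive weights, non-exchangeable systems, sparse networks, extended graphons, iterated degree measures, Osgood condition

\section{Introduction and main result}

The purpose of this paper is to find the range of networks on which a particle system with adaptive weights has a mean-field limit. Our starting point is the model
\begin{equation}\label{part}
\partial_t X_i=\sum_{k=1}^N w_{ik}K_1(X_i-X_k),\qquad
\partial_t w_{ji}=w_{ji}\Big[A-\sum_{k=1}^N w_{ik}K_2(X_i-X_k)\Big],\qquad t\in[0,t_*],
\end{equation}
with random initial data $X_i^0\in\R^d$ and $w_{ij}^0\ge0$. Ryszewska \cite[Theorem 1]{R} proved that the weighted empirical measure
\[
\pi^N_t=\frac1N\sum_{i,j=1}^N w_{ji}(t)\,\delta_{X_i(t)}
\]
converges along a subsequence to $\int_0^1\int_0^1 f(t,\cdot,\xi,d\eta)\,d\xi$, where $f(t,x,\xi,\eta)$ solves
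\begin{equation}\label{vlasov}
\partial_t f+\divv(fV_1[f])=f\,(A-V_2[f]),\qquad
V_k[f](t,x,\eta)=\int_{\R^d\times[0,1]}K_k(x-y)\,f(t,dy,\eta,d\zeta).
\end{equation}
That proof develops the method of extended graphons and tree-indexed observables of Jabin, Poyato and Soler \cite{JPS}; see also \cite{GR}. It needs integrable Lipschitz kernels, independent vectors $(X_i^0,w^0_{1i},\dots,w^0_{Ni})$, bounded second moments, and weighted initial densities bounded in $W^{1,1}\cap W^{1,\infty}$. It also needs all row and column sums of $w^0$ to be bounded by one constant, and
\begin{equation}\label{small}
\sn\E\max_{1\le j\le N}w^0_{ij}\longrightarrow0 .
\end{equation}
The extension to other rules for the weights is left open in \cite{R}.

General rules have so far been treated on dense networks \cite{Ayi,CP,FZ,Throm,Zhou2}. In particular, Cabrera-Nyst and Poyato \cite{CP} allow a nonlinear pairwise rule, provided that $|w^0_{ij}|\le C/N$. Gkogkas, Kuehn and Xu \cite{GKX} treat an affine rule on approximations of a prescribed digraph measure in the sense of \cite{KX}. For static weights, locally convergent sparse graphs are studied in \cite{LRW,ORS}. We know of no result for a nonlinear pairwise rule on arbitrary sparse networks, and of no sharp condition on the degrees, even for static weights.

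We treat (\ref{part}) as a special case of the system
\begin{equation}\label{gen}
\begin{aligned}
Z_i(t)&=z_i(t)+\int_0^t\Big[b(Z_i)+\sum_{k=1}^N a_{ik}K(Z_i,Z_k,U_{ik})\Big]ds,\\
U_{ik}(t)&=v_{ik}(t)+\int_0^t\Gamma(Z_i,Z_k,U_{ik})\,ds .
\end{aligned}
\end{equation}
Here $Z_i$ is the state of an agent, $U_{ik}$ is the state of an edge, and $a_{ik}\ge0$ is the fixed scale of that edge. The inputs $z_i\in\X=C([0,t_*];\R^{d_1})$ and $v_{ik}\in\U=C([0,t_*];\R^{d_2})$ are paths. Constant paths are initial conditions, and other paths allow for additive noise, as in \cite{CDFM}. We call $G=(a_{ik},z_i,v_{ik})$ a \emph{network}. In (\ref{part}) we will have $a_{ik}=w_{ik}^0$ and $z_i\equiv(X_i^0,1)$, with no edge states.

The proof has two ingredients. The first is an estimate for the propagation of errors through a network with unbounded degrees, together with a matching counterexample. The resulting condition is reminiscent of Yudovich's uniqueness criterion \cite{Y}. The second is a single space of labels which serves all networks. The label of an agent records the weighted distribution of the inputs and labels of the agents that influence it. This idea is not ours. Such labels are the iterated degree measures of Greb\'{\i}k and Rocha \cite{GRo}, and fixed-point metrics of the kind we use appear in \cite{BW}. They were applied to message passing neural networks of finite depth in \cite{Boker}, and in \cite{AGL} for sparse undirected graphs with bounded row sums; these papers prove compactness, continuity and separation results in that setting. For dense static networks, the related notion of fractional isomorphism was brought into mean-field theory by Zhou \cite{Zhou1}. We adapt the labels to directed networks with edge states and unbounded degrees, and to continuous time.

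The remainder of this chapter contains the assumptions and the two main theorems. Chapter 2 is devoted to the propagation of errors and to the counterexample. In Chapter 3 we construct the labels, solve the limiting equation and pass to the limit. The Appendix contains the proofs of a combinatorial lemma and of two complementary results.

\medskip
For every $N$ we are given a random network of size $N$; the index $N$ is usually omitted. We assume that
\begin{equation}\label{coef}
b,\ K,\ \Gamma \mbox{ are Lipschitz with constant } L, \qquad |K|\le L,
\end{equation}
and that
\begin{equation}\label{tight}
\mbox{the sequences of measures }\ \sn\E\,\delta_{z_i}\ \mbox{ and }\ \frac1N\sum_{i,k=1}^N\E\,a_{ik}\delta_{v_{ik}}\ \mbox{ are tight.}
\end{equation}
A \emph{modulus} is a continuous, concave, strictly increasing function on $[0,1]$ which vanishes at $0$. Let $r_i=\sum_ka_{ik}$ and $c_i=\sum_ka_{ki}$ be the row and column sums. We fix two moduli $\rho,\gamma$ and assume that, for all $N$ and all random variables $h_1,\dots,h_N\in[0,1]$,
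\begin{equation}\label{deg}
\sn\E\,h_ir_i\le\rho\Big(\sn\E h_i\Big),\qquad \sn\E\,h_ic_i\le\gamma\Big(\sn\E h_i\Big).
\end{equation}
Thus a fraction $s$ of the agents receives total weight at most $N\rho(s)$ and emits at most $N\gamma(s)$. Such moduli exist exactly when the row and column sums of a randomly chosen agent are uniformly integrable. Sums bounded by $M$ correspond to $\rho(s)=\gamma(s)=Ms$.

Put $\omega=\max\{\rho,\gamma\}$ and define a sequence by
\[
s_0=1,\qquad \omega(s_{k+1})=\tfrac12\rho(s_k).
\]
The decisive condition is
\begin{equation}\label{osg}
\sum_{k=0}^\infty\frac{s_k}{\rho(s_k)}=\infty .
\end{equation}
To obtain a deterministic limit we will also assume that
\begin{equation}\label{ind}
\begin{array}{l}
\mbox{for each $N$ there are independent random elements $\theta_1,\dots,\theta_N$ such that}\\
\mbox{$z_i$ is a function of $\theta_i$, and $(a_{ik},v_{ik})$ is a function of $(\theta_i,\theta_k)$.}
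\end{array}
\end{equation}
The functions are measurable and may depend on $i,k,N$. This covers the independent columns of \cite{R}, independent edges, and all deterministic data.

\begin{remark}\label{remosg}
We describe (\ref{osg}) in three cases. Below, $B$ is a large constant.
\begin{enumerate}[(a)]
\item If $\rho(s)=Ms$, then (\ref{osg}) holds for every $\gamma$. So when the row sums are bounded, the column sums only have to be uniformly integrable.
\item If $\gamma\le\rho$, then $\rho(s_k)=2^{-k}\rho(1)$ and $s_{k+1}\le s_k/2$, so (\ref{osg}) is the Osgood condition
\[
\int_0^1\frac{ds}{\rho(s)}=\infty .
\]
It holds for $\rho(s)=Ms\log(B/s)$. By Jensen's inequality, this covers all networks whose row and column sums have a bounded exponential moment. An example is the Erd\H{o}s--R\'enyi graph $G(N,p_N)$ with weights $1/(Np_N)$, whenever $\inf Np_N>0$. The condition fails for $\rho(s)=s\log^{1+\ve}(B/s)$, even if $\gamma(s)=s$. Hence bounded column sums and bounded moments of all orders for the row sums do not suffice.
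\item If $\gamma(s)=s^\alpha$ with $0<\alpha<1$ and $\rho(s)=s(\log\log(B/s))^\beta$ with $\beta>0$, then $\rho(s_k)/s_k$ is of order $k^\beta$. So (\ref{osg}) holds exactly when $\beta\le1$.
\end{enumerate}
\end{remark}

\begin{remark}
Taking $w_{ik}=a_{ik}U_{ik}$ and $K(x,y,u)=uK_0(x,y)$ in (\ref{gen}) gives weights of any sign that follow a nonlinear pairwise rule. If $K_0$ is bounded and Lipschitz and $U_{ik}$ stays bounded, a cut-off in $u$ yields (\ref{coef}). The model of \cite{CP} is the case $a_{ik}=1/N$, with $z_i$ equal to the initial state plus a Brownian motion. The affine rule of \cite{GKX} is obtained with $a_{ik}=|w^0_{ik}|+1/N$ and $U_{ik}=(w_{ik}/a_{ik},\,1/(Na_{ik}))$.
\end{remark}

For a path $y$ we write $\cn{y}_t=\min\{1,\sup_{s\le t}|y(s)|\}$ and $\cn y=\cn y_{t_*}$. The spaces $\X,\U$ carry the metric $\cn{y-y'}$, and products carry the sum of the metrics. On any pseudometric space, the flat distance between finite measures is
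\[
d_F(\mu,\nu)=\sup\Big\{\Big|\int\phi\,d(\mu-\nu)\Big|:\ |\phi|\le1,\ \operatorname{Lip}\phi\le1\Big\}.
\]
Unless stated otherwise, $C$ denotes a constant depending only on $L$ and $t_*$.

By a \emph{measure solution} of (\ref{vlasov}) we mean a Borel family of finite nonnegative measures $f(t,dx,\xi,d\eta)$ on $\R^d\times[0,1]$, indexed by $(t,\xi)\in[0,t_*]\times[0,1]$ and with mass bounded in $t$, such that for almost every $\xi$ and all $t$
\begin{equation}\label{weak}
\int_{\R^d\times J}\varphi\,f(t)-\int_{\R^d\times J}\varphi\,f(0)=\int_0^t\!\int_{\R^d\times J}\big[\nabla\varphi\cdot V_1[f]+\varphi\,(A-V_2[f])\big]f(s)\,ds .
\end{equation}
Here $\varphi\in C_c^1(\R^d)$, and $J\subset[0,1]$ is any Borel set on which $V_1[f]$ and $V_2[f]$ are bounded. Such sets exhaust $[0,1]$.

\begin{theo}\label{main}
Let $\rho,\gamma$ be any two moduli and let $A\ge0$.
\begin{enumerate}[(a)]
\item Suppose that (\ref{osg}) holds. Let $K_1\in W^{1,\infty}(\R^d;\R^d)$ and $0\le K_2\in W^{1,\infty}(\R^d)$. Assume that the data of (\ref{part}) satisfy (\ref{deg}) and (\ref{ind}), and that the averaged laws $\sn\E\delta_{X_i^0}$ are tight. Then there are a subsequence, independent of $A,K_1,K_2$, and a measure solution $f$ of (\ref{vlasov}) such that
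\begin{equation}\label{final}
\E\sup_{0\le t\le t_*}d_F\Big(\int_0^1\!\int_0^1f(t,\cdot,\xi,d\eta)\,d\xi,\ \pi_t^N\Big)\longrightarrow0 .
\end{equation}
Moreover, for every Borel set $J\subset[0,1]$,
\begin{equation}\label{marg}
\int_Jf(t,\R^d,\xi,[0,1])\,d\xi\le e^{At}\rho(|J|),\qquad \int_0^1f(t,\R^d,\xi,J)\,d\xi\le e^{At}\gamma(|J|).
\end{equation}
\item Suppose that (\ref{osg}) fails. Take $d=1$ and $K_2=0$. Then there are $K_1\in C_c^\infty(\R)$, deterministic weights $w^0_{ij}$ satisfying (\ref{small}) and (\ref{deg}), and independent, uniformly bounded $X_i^0$, such that for every $t\in(0,t_*]$
\[
\liminf_{N\to\infty}\ \inf_\pi\ \E\,d_F(\pi,\pi_t^N)>0 .
\]
The infimum is over all deterministic finite measures. In particular, (\ref{final}) fails along every subsequence.
\end{enumerate}
\end{theo}

For bounded row and column sums, (\ref{marg}) says that $f(t)$ is a measure-valued extended graphon as in \cite{R}.

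We deduce part (a) from a theorem on (\ref{gen}), which concerns the empirical measures of the trajectories of agents and edges,
\[
\nn^N=\sn\delta_{Z_i},\qquad \ee^N=\frac1N\sum_{i,k=1}^Na_{ik}\,\delta_{(Z_i,Z_k,U_{ik})} .
\]
In Section \ref{seclab} we construct a complete separable metric space $\T$ of \emph{types} and give every agent a type $\tau_i$. It depends on the network but not on $b,K,\Gamma$. We put $\mu^N=\sn\delta_{\tau_i}$. Admissible measures $\mu$ are those satisfying the analogue (\ref{adm}) of (\ref{deg}). The limiting equation is (\ref{lim}), and the measures $\nn[\mu],\ee[\mu]$ which it generates are defined in (\ref{ne}).

\begin{theo}\label{maingen}
Assume (\ref{coef})--(\ref{osg}).
\begin{enumerate}[(i)]
\item Every subsequence of $(\mu^N)$ has a further subsequence which converges in law to a random probability measure $\mu$, and $\E\mu$ is admissible. Equation (\ref{lim}) has a solution, unique up to $\E\mu$-null sets. Along this subsequence $(\nn^N,\ee^N)\to(\nn[\mu],\ee[\mu])$ in law.
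\item If (\ref{ind}) holds as well, then every such $\mu$ is deterministic, and $\E\,d_F(\mu^N,\mu)\to0$ along the subsequence.
\item There is a function $\Theta$ with $\Theta(0)=\Theta(0+)=0$, depending only on $\rho,\gamma,L,t_*$, such that for every deterministic admissible $\mu$ and every $N$
\[
\E\,d_F(\nn^N,\nn[\mu])+\E\,d_F(\ee^N,\ee[\mu])\le\Theta\big(\E\,d_F(\mu^N,\mu)\big).
\]
If $\rho(s)=Ms$, one may take $\Theta(\ve)=e^{C(1+M)}\ve$, whatever $\gamma$ is.
\end{enumerate}
\end{theo}

The last statement is an analogue of Dobrushin's estimate \cite{Dob}. The stability estimate of \cite{R}, which is stated in a different distance, has the modulus $(\log|\log\ve|)^{-1/2}$. In Section \ref{secproof} we add two complements: small weights lead to propagation of independence, and the convergence of $\mu^N$ is also necessary if all systems (\ref{gen}) are to converge.

\begin{remark}
Three limitations should be noted. The solution $f$ is a measure, as it must be for singular data. Under the hypotheses of \cite{R}, the theorem proved there also provides a solution with Sobolev regularity, and along a common subsequence the two limits of $\pi^N_t$ coincide. Next, on dense networks \cite{CP,Zhou2} prove convergence in distances of cut type, which also control cycles; our measures do not. Finally, we do not treat singular kernels, or rules for the weights that involve triangles.
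\end{remark}

\section{Propagation of errors}

In this chapter we show that (\ref{osg}) decides whether an error carried by a vanishing fraction of the agents can become macroscopic. Write $\Lambda_k=\rho(s_k)/s_k$. From $\rho(s_{k+1})\le\omega(s_{k+1})=\rho(s_k)/2$ and concavity we get
\begin{equation}\label{sk}
s_{k+1}\le s_k/2,\qquad \Lambda_k\le\Lambda_{k+1},\qquad \omega(s_{k+j})\le2^{-j}\rho(s_k)\quad(j\ge1).
\end{equation}

\begin{defi}
Let $P$ be a finite nonnegative kernel on a measurable space $S$, and let $r=P1$. A probability measure $\mu$ on $S$ is \emph{admissible} if for every measurable $h:S\to[0,1]$
\begin{equation}\label{adm}
\int hr\,d\mu\le\rho\Big(\int h\,d\mu\Big),\qquad \int Ph\,d\mu\le\gamma\Big(\int h\,d\mu\Big).
\end{equation}
\end{defi}

The second inequality implies $\mu P\ll\mu$. The first one, with $h=1_{\{r>R\}}$, gives
\begin{equation}\label{tail}
\int(r-R)_+\,d\mu\le\rho^*(R):=\sup_{0\le s\le1}(\rho(s)-Rs),
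\end{equation}
and $\rho^*(R)\to0$ as $R\to\infty$. In the same way, (\ref{deg}) gives $\sn\E(c_i-R)_+\le\gamma^*(R)$.

\begin{prop}\label{err}
Assume (\ref{osg}) and fix $B>0$. There is a nondecreasing function $\Omega:[0,\infty)\to[0,1]$ with $\Omega(0+)=0$, depending only on $\rho,\gamma,B,t_*$, with the following property. Let $\mu$ be admissible and let $g\ge0$ be measurable. Let $\delta_t:S\to[0,1]$ be measurable, continuous and nondecreasing in $t$, with $\delta_0=0$ almost everywhere. If, $\mu$-almost everywhere,
\begin{equation}\label{ineq}
\delta_t\le\delta_s+B\int_s^t\big[(1+r)\delta_u+P\delta_u+g\big]du\qquad\mbox{for all }0\le s\le t\le t_*,
\end{equation}
then $\int\delta_{t_*}d\mu\le\Omega(\int g\,d\mu)$.
\end{prop}

\begin{proof}
We follow the average error on the worst set of measure $s_k$, for all $k$ at once. Let $H_k$ be the set of measurable $h:S\to[0,1]$ with $\int h\,d\mu\le s_k$, and put
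\begin{equation}\label{ek}
e_k(t)=\frac1{s_k}\sup_{h\in H_k}\int h\delta_t\,d\mu=\int_0^1\min\Big\{1,\frac{\mu(\delta_t>y)}{s_k}\Big\}dy\in[0,1].
\end{equation}
In the second equality, ``$\le$'' is the layer cake formula. Equality is attained by $h=1_{\{\delta_t>y_0\}}+\alpha1_{\{\delta_t=y_0\}}$, with $y_0$ and $\alpha$ chosen so that $\int h\,d\mu=s_k$.

For all $p\in[0,1]$ we have
\begin{equation}\label{pt}
\min\{\rho(s_k),\omega(p)\}\le\rho(s_k)\sum_{j\ge1}2^{-j}\min\{1,p/s_{k+j}\}.
\end{equation}
Indeed, for $p\ge s_{k+1}$ the sum equals $1$. For $s_{k+l+1}\le p<s_{k+l}$ with $l\ge1$, the sum is at least $2^{-l}$, while $\omega(p)\le2^{-l}\rho(s_k)$ by (\ref{sk}).

Fix $h\in H_k$ and consider the measures $\lambda_1(F)=\int_Fhr\,d\mu$ and $\lambda_2(F)=\int h\,P1_F\,d\mu$. Both have total mass $\int hr\,d\mu\le\rho(s_k)$, and by (\ref{adm}) both satisfy $\lambda_i(F)\le\omega(\mu(F))$. Applying (\ref{pt}) to the level sets of $\delta_u$ and using (\ref{ek}), we get
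\[
\int\delta_u\,d\lambda_i=\int_0^1\lambda_i(\delta_u>y)\,dy\le\rho(s_k)\sum_{j\ge1}2^{-j}e_{k+j}(u),\qquad i=1,2 .
\]
Now integrate (\ref{ineq}) against $h\,d\mu/s_k$ and take the supremum over $h$. With $\ve=\int g\,d\mu$ this gives
\begin{equation}\label{hier}
e_k(t)\le e_k(s)+\frac{Bt_*\ve}{s_k}+B\int_s^t\Big[e_k(u)+2\Lambda_k\sum_{j\ge1}2^{-j}e_{k+j}(u)\Big]du .
\end{equation}

Let $q=2/3$ and $W(t)=\sup_kq^ke_k(t)$. Then $q^k\sum_{j\ge1}2^{-j}e_{k+j}\le3W$. Suppose that for some $n\ge1$
\begin{equation}\label{front}
W(s)\le q^n\quad\mbox{and}\quad Bt_*\ve\le s_nq^n/4 .
\end{equation}
Using (\ref{hier}) for $k\le n$ and $e_k\le1$ for $k>n$, we obtain
\[
W(t)\le\tfrac54q^n+B(1+6\Lambda_n)\int_s^tW(u)\,du .
\]
By Gr\"onwall's inequality,
\[
W(t)\le q^{n-1}\quad\mbox{as long as}\quad t-s\le T_n:=\frac{\log(6/5)}{B(1+6\Lambda_n)} .
\]
Condition (\ref{osg}) says that $\sum T_n=\infty$. Given $l\ge0$, choose $n=n(l)>l$ with $T_{l+1}+\dots+T_n\ge t_*$, and put $\ve_l=s_nq^n/(4Bt_*)$. If $\ve\le\ve_l$, the second inequality in (\ref{front}) holds for $n$ and all smaller indices. Starting from $W(0)=0$ and applying the step for $n,n-1,\dots,l+1$, we find $\int\delta_{t_*}d\mu=e_0(t_*)\le q^l$. So we may take $\Omega(\ve)=\inf(\{1\}\cup\{q^l:\ve\le\ve_l\})$.
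\end{proof}

When (\ref{osg}) fails, we let a single agent switch on a chain of layers of growing size. The following lemma, proved in the Appendix, supplies the size $\sigma_l$ of the $l$-th layer, the weight $y_l$ that it uses for amplification, and the weight $m_l$ that it receives from the next layer.

\begin{lemma}\label{layers}
If (\ref{osg}) fails, there are a constant $C_0$, numbers $\sigma_1>\sigma_2>\dots>0$ with $\sum\sigma_l\le1/4$, and numbers $0<m_l\le y_l$, such that for all $l$
\begin{equation}\label{lay}
\sum_{j\ge l}y_j\le C_0\rho(\sigma_l),\qquad\sum_{j\ge l}m_j\le C_0\gamma(\sigma_{l+1}),\qquad\sum_{j\ge1}\frac{\sigma_j}{y_j}\Big(1+\log\frac{y_j}{m_j}\Big)<\infty .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}(b)]
It suffices to consider $N\ge1/\sigma_1\ge4$. Let $n$ be the largest $l$ with $N\sigma_l\ge1$. Divide the agents into sets $I_0,\dots,I_{n+1}$ of sizes $N_l$, where $N_l=\lfloor N\sigma_l\rfloor$ for $1\le l\le n$ and $N_{n+1}=1$. Then $N_0\ge N/2$, and $N_l\ge N\sigma_l/2$ for $1\le l\le n+1$. For a small $\ve>0$ put $\alpha_l=\ve y_l/\sigma_l$ and $\beta_l=\ve m_l/\sigma_l\le\alpha_l$. For $i\in I_l$ with $1\le l\le n$, set
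\[
w_{ij}^0=4\alpha_l/N_0\quad(j\in I_0),\qquad w_{ij}^0=\beta_l/N_{l+1}\quad(j\in I_{l+1}).
\]
All other weights are zero.

We first check (\ref{deg}). By Jensen's inequality we may take the $h_i$ deterministic, with mean $s>0$. On $I_l$ we have $r_i\le5\ve y_l/\sigma_l$. By (\ref{lay}), the layers with $\sigma_l\le s$ contribute at most $5\ve C_0\rho(s)$ to $\frac1N\sum h_ir_i$. On the other layers $r_i\le5\ve C_0\rho(\sigma_l)/\sigma_l\le5\ve C_0\rho(s)/s$, so they too contribute at most $5\ve C_0\rho(s)$. For the columns we have
\begin{equation}\label{col}
c_j\le\frac{2\ve m_l}{\sigma_{l+1}}\ \mbox{ on }I_{l+1},\qquad\frac{\ve m_l}2\le\frac1N\sum_{j\in I_{l+1}}c_j\le\ve m_l\qquad(1\le l\le n).
\end{equation}
The same argument bounds the contribution of these layers by $3\ve C_0\gamma(s)$. Finally, $c_j=0$ on $I_1$ and $c_j\le8\ve\sum y_l$ on $I_0$, while $s\le\gamma(s)/\gamma(1)$. Hence (\ref{deg}) holds if $\ve$ is small, independently of $N$. Condition (\ref{small}) holds by dominated convergence, since
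\[
\sn\max_jw^0_{ij}\le\ve\sum_{l\le n}\Big(\frac{4y_l}{N_0}+\frac{m_l}{N_{l+1}}\Big)
\]
and $N_l\to\infty$ for each fixed $l$.

Choose $K_1\in C_c^\infty(\R)$ with $K_1(x)=-x$ on $[-1,1]$ and $K_1(3+x)=x(1-x)$ for $x\in[0,1]$. Place the agents of $I_0$ at $-3$ and those of $I_1,\dots,I_n$ at $0$. Place the last agent at $\zeta$, where $\zeta$ equals $0$ or $1$ with probability $1/2$. Since $K_2=0$, we have $w_{ij}(t)=e^{At}w^0_{ij}$. The agents of $I_0$ and $I_{n+1}$ do not move. Those of $I_l$ share a position $x_l(t)$, determined by
\[
\partial_tx_l=e^{At}\big[4\alpha_lx_l(1-x_l)+\beta_l(x_{l+1}-x_l)\big],\qquad x_l(0)=0,\qquad x_{n+1}=\zeta,
\]
because this system leaves $[0,1]^n$ invariant.

If $\zeta=0$, all $x_l$ vanish. Let $\zeta=1$, and suppose that $x_{l+1}\ge1/2$ from time $t_0$ on. After $t_0$ we have $\partial_tx_l\ge\alpha_lx_l+\beta_l/2$ whenever $x_l\le1/2$. Therefore $x_l\ge1/2$ from time $t_0+T_l$ on, where
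\[
T_l=\alpha_l^{-1}\log(1+\alpha_l/\beta_l).
\]
By (\ref{lay}), $\sum T_l<\infty$. Given $t>0$, fix $l\ge2$ with $\sum_{j\ge l}T_j\le t$. Then $x_l(t)\ge1/2$ for all $N$ with $n\ge l$.

Take $\phi(x)=\min\{x_+,1\}$. The integral $\int\phi\,d\pi_t^N$ vanishes if $\zeta=0$, and by (\ref{col}) it is at least $\ve m_{l-1}/4$ if $\zeta=1$. Hence $\E\,d_F(\pi,\pi_t^N)\ge\ve m_{l-1}/8$ for every deterministic $\pi$ and all large $N$.
\end{proof}

\section{Universal labels and the mean-field limit}

We first construct the labels and solve the limiting equation on the space of types. We then study the measures $\mu^N$, prove a stability estimate, and conclude. Throughout, we assume (\ref{coef})--(\ref{osg}).

We use the following standard facts about a complete separable metric space (see \cite[Chapter 8]{Bog}). On finite nonnegative measures, $d_F$ is a complete separable metric which induces narrow convergence. A family of measures of bounded mass is tight if and only if, for every $\ve>0$, there is a finite union of $\ve$-balls whose complement has measure at most $\ve$ for all members of the family.

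\subsection{Introduction to the space of labels}\label{seclab}

Let $V$ be the set of pairs $p=(G,i)$, where $G$ is a deterministic network of any size and $i$ is one of its agents. To $p$ we attach its row sum $r_p$ and the measures
\[
\nu_p=\sum_ka_{ik}\,\delta_{(v_{ik},z_k,(G,k))},\qquad\hat\nu_p=\frac{\nu_p}{1+r_p}
\]
on $\U\times\X\times V$. We define pseudometrics $D_n\le1$ on $V$ by $D_0=0$ and
\begin{equation}\label{rec}
D_{n+1}(p,p')=\tfrac12\min\{1,|r_p-r_{p'}|\}+\tfrac14d_F^{\,n}(\hat\nu_p,\hat\nu_{p'}).
\end{equation}
Here $d_F^{\,n}$ is the flat distance for the pseudometric $\cn{v-v'}+\cn{z-z'}+D_n$.

We will use a simple approximation twice. Let $\varrho\le\varrho'\le\varrho+\ve$ be pseudometrics, and let $|\phi|\le1$ be $1$-Lipschitz for $\varrho'$. Then the function
\begin{equation}\label{infc}
\tilde\phi(e)=\inf_{e'}\{\phi(e')+\varrho(e,e')\}
\end{equation}
is $1$-Lipschitz for $\varrho$, is bounded by $1$, and satisfies $0\le\phi-\tilde\phi\le\ve$. So, for measures of mass at most one, the flat distances for $\varrho$ and $\varrho'$ differ by at most $\ve$. By induction, $0\le D_{n+l}-D_n\le4^{-n}$ for all $n,l$. Thus $D_n$ increases to a pseudometric $D$ with
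\begin{equation}\label{DDn}
D_n\le D\le D_n+4^{-n},\qquad D(p,p')=\tfrac12\min\{1,|r_p-r_{p'}|\}+\tfrac14d_F(\hat\nu_p,\hat\nu_{p'}),
\end{equation}
where $d_F$ now refers to $D$.

\begin{defi}
The space of \emph{labels} $\Lab$ is the completion of $(V,D)$, with points at distance zero identified. The space of \emph{types} is $\T=\X\times\Lab$, with metric denoted by $\dist$. The label $\xi_i$ of the agent $i$ of a network $G$ is the class of $(G,i)$, and its type is $\tau_i=(z_i,\xi_i)$.
\end{defi}

If $(V,D_n)$ is separable, then the finitely supported measures are separable for $d_F^{\,n}$, and so $(V,D_{n+1})$ is separable. By (\ref{DDn}), $\Lab$ is separable.

Again by (\ref{DDn}), the map $p\mapsto(r_p,\hat\nu_p)$ is uniformly continuous, with values in a complete space. It therefore extends to $\Lab$. The $D_n$ extend too, and (\ref{rec}) and (\ref{DDn}) remain valid on $\Lab$ by continuity. We obtain a narrowly continuous family of measures $\nu_\xi=(1+r_\xi)\hat\nu_\xi$ on $\U\times\T$, of mass $r_\xi$. For $\tau=(z,\xi)$ we write $\nu_\tau=\nu_\xi$, $r(\tau)=r_\xi$ and
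\[
Ph(\tau)=\int_{\U\times\T}h(\tau')\,\nu_\tau(dv,d\tau').
\]
From now on, admissibility refers to this kernel on $\T$. In every network,
\begin{equation}\label{exact}
\nu_{\tau_i}=\sum_ka_{ik}\,\delta_{(v_{ik},\tau_k)} .
\end{equation}

We have $|r_\xi-r_{\xi'}|\le d_F^{\,n}(\nu_\xi,\nu_{\xi'})$ and $d_F^{\,n}(\hat\nu_\xi,\hat\nu_{\xi'})\le d_F^{\,n}(\nu_\xi,\nu_{\xi'})+|r_\xi-r_{\xi'}|$. Hence
\begin{equation}\label{Dnu}
D_{n+1}(\xi,\xi')\le d_F^{\,n}(\nu_\xi,\nu_{\xi'}).
\end{equation}
In particular, for two networks $G,G'$ of the same size,
\begin{equation}\label{pert}
D_{n+1}(\xi_i,\xi_i')\le\sum_k|a_{ik}-a'_{ik}|+\sum_ka_{ik}\big(\cn{v_{ik}-v'_{ik}}+\cn{z_k-z'_k}+D_n(\xi_k,\xi_k')\big).
\end{equation}
By induction and (\ref{DDn}), $\tau_i$ depends continuously on $G$. So $\mu^N=\sn\delta_{\tau_i}$ is a random measure. By (\ref{exact}) and (\ref{deg}) with $h_i=h(\tau_i)$, its mean $\bar\mu^N=\E\mu^N$ is admissible.

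\subsection{Solvability of the limiting equation}

For $Y,Y'\in\X$ and $v\in\U$, let $U=\Phi(Y,Y',v)$ solve $U(t)=v(t)+\int_0^t\Gamma(Y,Y',U)\,ds$, and put $K_t(Y,Y',v)=K(Y(t),Y'(t),U(t))$. By Gr\"onwall's inequality and (\ref{coef}),
\begin{equation}\label{Klip}
\begin{aligned}
\cn{\Phi(Y,Y',v)-\Phi(\tilde Y,\tilde Y',\tilde v)}_t&+|K_t(Y,Y',v)-K_t(\tilde Y,\tilde Y',\tilde v)|\\
&\le C\big(\cn{Y-\tilde Y}_t+\cn{Y'-\tilde Y'}_t+\cn{v-\tilde v}_t\big).
\end{aligned}
\end{equation}
The unknown of the limiting equation is a Borel map $\T\ni\tau=(z,\xi)\mapsto Z^\tau\in\X$, and the equation reads
\begin{equation}\label{lim}
Z^\tau(t)=z(t)+\int_0^t\Big[b(Z^\tau(s))+\int_{\U\times\T}K_s(Z^\tau,Z^{\tau'},v)\,\nu_\tau(dv,d\tau')\Big]ds .
\end{equation}
A solution \emph{for} $\mu$ is a map which satisfies (\ref{lim}) at $\mu$-almost every $\tau$.

We first truncate the row sums. For $R\ge0$ put $\nu^R_\tau=(1+\min\{r(\tau),R\})\hat\nu_\tau$. This measure increases with $R$, has mass at most $1+R$, and satisfies $\nu_\tau^R\le\nu_\tau$. The mass of $\nu_\tau-\nu_\tau^R$ is at most $(r(\tau)-R)_+$. By (\ref{DDn}),
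\begin{equation}\label{nuR}
d_F(\nu^R_\tau,\nu^R_{\tilde\tau})\le4(1+R)\dist(\tau,\tilde\tau).
\end{equation}

\begin{lemma}\label{trunc}
There is a map $Z_R:\T\to\X$, Lipschitz with constant $e^{C(1+R)}$, which satisfies (\ref{lim}) with $\nu^R_\tau$ in place of $\nu_\tau$ at every $\tau$. In a network with $\max_ir_i\le R$, the solution of (\ref{gen}) is $Z_i=Z_R^{\tau_i}$.
\end{lemma}

\begin{proof}
For a continuous $Y:\T\to\X$, let $(\mathcal SY)^\tau$ be the solution $y$ of
\[
y(t)=z(t)+\int_0^t\Big[b(y(s))+\int K_s(Y^\tau,Y^{\tau'},v)\,\nu^R_\tau(dv,d\tau')\Big]ds .
\]
Let $\ell(t)=C_1e^{C_1(1+R)t}$ with $C_1\ge1$, and suppose that $\cn{Y^\tau-Y^{\tilde\tau}}_t\le\ell(t)\dist(\tau,\tilde\tau)$ for all $t,\tau,\tilde\tau$. By (\ref{Klip}), the bounded integrand $K_s(Y^\tau,Y^{\tau'},v)$ is $C\ell(s)$-Lipschitz in $(\tau,v,\tau')$. By (\ref{nuR}), its integral is $C(1+R)\ell(s)$-Lipschitz in $\tau$. Gr\"onwall's inequality then gives
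\[
\cn{(\mathcal SY)^\tau-(\mathcal SY)^{\tilde\tau}}_t\le C\Big(1+(1+R)\int_0^t\ell(s)\,ds\Big)\dist(\tau,\tilde\tau).
\]
If $C_1\ge C$, the right-hand side is at most $\ell(t)\dist(\tau,\tilde\tau)$, so $\mathcal S$ preserves the Lipschitz bound. Similarly,
\[
\sup_\tau\cn{(\mathcal SY)^\tau-(\mathcal S\tilde Y)^\tau}_t\le C(1+R)\int_0^t\sup_\tau\cn{Y^\tau-\tilde Y^\tau}_s\,ds .
\]
Hence the Picard iterates starting from $Y^\tau=z$ converge uniformly to a fixed point $Z_R$ with the required bound. If $\max_ir_i\le R$, then $\nu^R_{\tau_i}=\nu_{\tau_i}$. By (\ref{exact}), the paths $Z_R^{\tau_i}$ solve (\ref{gen}), whose solution is unique.
\end{proof}

\begin{prop}\label{solv}
For every admissible $\mu$, equation (\ref{lim}) has a solution $Z$ for $\mu$, unique up to $\mu$-null sets. It satisfies
\begin{equation}\label{epsR}
\int\cn{Z^\tau-Z_R^\tau}\,\mu(d\tau)\le\epsilon(R):=\Omega(\rho^*(R)),
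\end{equation}
where $\Omega$ is given by Proposition \ref{err} with $B=C$. If $Z$ is the solution for $\bar\mu^N$, then $Z_i=Z^{\tau_i}$ almost surely.
\end{prop}

\begin{proof}
Let $Y$ be either $Z_{R'}$ with $R'\ge R$, or any solution for $\mu$. Put $\delta_t(\tau)=\cn{Y^\tau-Z_R^\tau}_t$. The input cancels in the difference of the two equations. By (\ref{Klip}), for $\mu$-almost every $\tau$,
\[
|\partial_t(Y^\tau-Z_R^\tau)|\le L|Y^\tau-Z_R^\tau|+C\big(r\delta_t+P\delta_t+(r-R)_+\big).
\]
While $\delta_t<1$, the first term is at most $L\delta_t$. Once $\delta_t$ reaches $1$, it stays constant. Thus (\ref{ineq}) holds with $g=(r-R)_+$. Proposition \ref{err} and (\ref{tail}) give $\int\cn{Y^\tau-Z_R^\tau}\,d\mu\le\epsilon(R)$, and $\epsilon(R)\to0$ as $R\to\infty$.

This proves uniqueness and (\ref{epsR}) for any solution. It also shows that $(Z_R)$ is Cauchy in $\mu$-measure, so a subsequence converges $\mu$-almost everywhere to a Borel map $Z$. Since $\mu P\ll\mu$, for $\mu$-almost every $\tau$ the convergence also holds $\nu_\tau$-almost everywhere. We have $\nu_\tau^R=\nu_\tau$ for $R\ge r(\tau)$, so dominated convergence gives (\ref{lim}).

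Finally, if $Z$ is the solution for $\bar\mu^N$, then Lemma \ref{trunc} and dominated convergence give
\[
\sn\E\cn{Z_i-Z^{\tau_i}}=\lim_{R\to\infty}\int\cn{Z_R^\tau-Z^\tau}\,d\bar\mu^N=0 .\qedhere
\]
\end{proof}

\subsection{Empirical measures of types: compactness and concentration}

\begin{prop}\label{comp}
The sequence $(\bar\mu^N)$ is tight, and its limit points are admissible.
\end{prop}

\begin{proof}
Call a sequence of measures on $\T$ or $\U\times\T$ \emph{$n$-tight} if it satisfies the criterion with finite unions of $\ve$-balls when $D$ is replaced by $D_n$. By (\ref{DDn}), it suffices to show that $(\bar\mu^N)$ is $n$-tight for every $n$. For $n=0$ this follows from (\ref{tight}).

Assume that it holds for $n$, and let $Q^N=\int\nu_\tau\,\bar\mu^N(d\tau)$. The $\U$-marginals of $Q^N$ are tight by (\ref{tight}). The $\T$-marginals satisfy $\bar\mu^NP(F)\le\gamma(\bar\mu^N(F))$. So $(Q^N)$ is $n$-tight. Given $\ve>0$, choose a finite union $F$ of $\ve$-balls with $Q^N(F^c)\le\ve^2$ for all $N$. By Markov's inequality, outside a set of $\bar\mu^N$-measure at most $2\ve$ we have
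\[
r_\xi\le\rho(1)/\ve,\qquad\hat\nu_\xi(F^c)\le\ve .
\]
For such $\xi$, the measure $\hat\nu_\xi$ is within $d_F^{\,n}$-distance $2\ve$ of a measure of mass at most one carried by the centres of the balls. These measures form a compact set. By (\ref{rec}), such labels $\xi$ can be covered by finitely many sets of $D_{n+1}$-diameter at most $2\ve$. As the $\X$-marginals of $\bar\mu^N$ are tight, $(\bar\mu^N)$ is $(n+1)$-tight.

Let $\mu$ be a limit point. For continuous $h:\T\to[0,1]$, the functions $hr$ and $Ph$ are continuous and nonnegative, so (\ref{adm}) passes to $\mu$ by lower semicontinuity. It extends to Borel $h$ by approximation in $L^1((1+r)\mu+\mu P)$.
\end{proof}

\begin{prop}\label{conc}
If (\ref{ind}) holds, then $\E|\int\phi\,d(\mu^N-\bar\mu^N)|\to0$ for every bounded Lipschitz function $\phi$ on $\T$.
\end{prop}

\begin{proof}
By (\ref{infc}) and (\ref{DDn}), we may assume that $|\phi|\le1$ and that $\phi$ is $1$-Lipschitz for $\cn{z-z'}+D_n$, with $n$ fixed.

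We first truncate the columns. Let $\tilde G$ be the network with the same inputs as $G$ and with weights $\tilde a_{ik}=a_{ik}\min\{1,R/c_k\}$, where $R\ge1$. Put $y_l=\sn\E D_l(\xi_i,\tilde\xi_i)$. By (\ref{pert}) and (\ref{deg}),
\[
y_0=0,\qquad y_{l+1}\le\gamma^*(R)+\gamma(y_l).
\]
So $y_n\to0$ as $R\to\infty$, uniformly in $N$. It is therefore enough to prove, for fixed $R$, that $F=\sn\phi(\tilde\tau_i)$ satisfies $\E|F-\E F|\to0$.

Fix $j$ and replace $\theta_j$ by an independent copy; we mark the resulting objects with a prime. Only $z_j$ and the entries in the $j$-th row and column of $G$ change. Let $q_j=r_j+c_j+r_j'+c_j'$. The radial retraction onto a ball of a normed space is $2$-Lipschitz. Applying this to each column in the $\ell^1$ norm, we get $\sum_{i,k}|\tilde a_{ik}-\tilde a'_{ik}|\le2q_j$. Also $\sum_{i,k}\tilde a_{ik}\cn{v_{ik}-v'_{ik}}\le q_j$. The column sums of $\tilde a$ are at most $R$, so (\ref{pert}) gives
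\[
\sum_iD_{l+1}(\tilde\xi_i,\tilde\xi_i')\le3q_j+R+R\sum_iD_l(\tilde\xi_i,\tilde\xi_i').
\]
Consequently $N|F-F'|\le Y_j:=C_{n,R}(1+q_j)$. By (\ref{deg}),
\[
\eta(H):=\sup_N\frac1N\sum_j\E(Y_j-H)_+\longrightarrow0\quad\mbox{as }H\to\infty .
\]

Let $\mathcal F_j=\sigma(\theta_1,\dots,\theta_j)$. Then $F-\E F$ is the sum of the martingale differences $\Delta_j=\E[F-F'\,|\,\mathcal F_j]$, where $F'$ refers to the index $j$. Let $\Delta_j^H$ be $\Delta_j$ truncated to $[-H/N,H/N]$. By Jensen's inequality, $\sum_j\E|\Delta_j-\Delta_j^H|\le\eta(H)$. The variables $\Delta_j^H-\E[\Delta_j^H|\mathcal F_{j-1}]$ are orthogonal, with second moments at most $H^2/N^2$. Since $\E[\Delta_j|\mathcal F_{j-1}]=0$, we conclude that
\[
\E|F-\E F|\le H/\sqrt N+2\eta(H).
\]
It remains to let $N\to\infty$ and then $H\to\infty$.
\end{proof}

\subsection{Stability estimates}

Let $\mu$ be a random probability measure on $\T$ with admissible mean, and let $Z$ be the solution of (\ref{lim}) for $\E\mu$. We define
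\begin{equation}\label{ne}
\nn[\mu]=\int\delta_{Z^\tau}\,\mu(d\tau),\qquad
\ee[\mu]=\iint\delta_{(Z^\tau,Z^{\tau'},\Phi(Z^\tau,Z^{\tau'},v))}\,\nu_\tau(dv,d\tau')\,\mu(d\tau).
\end{equation}
Almost surely, these measures are finite and do not depend on the version of $Z$. By Proposition \ref{solv} and (\ref{exact}),
\begin{equation}\label{ident}
\nn^N=\nn[\mu^N],\qquad\ee^N=\ee[\mu^N]\qquad\mbox{almost surely.}
\end{equation}

\begin{prop}\label{stab}
Let $\mu,\mu'$ be random probability measures with admissible means, defined on the same probability space. Then for every $R\ge0$
\[
\E\,d_F(\nn[\mu],\nn[\mu'])+\E\,d_F(\ee[\mu],\ee[\mu'])\le e^{C(1+R)}\,\E\,d_F(\mu,\mu')+2\kappa(R),
\]
where $\kappa(R)=\epsilon(R)+\rho^*(R)+C\omega(\epsilon(R))$.
\end{prop}

\begin{proof}
Define $\nn_R[\mu]$ and $\ee_R[\mu]$ by (\ref{ne}), with $Z_R$ and $\nu^R$ in place of $Z$ and $\nu$. Let $\phi$ be a test function for $d_F$. By Lemma \ref{trunc}, (\ref{Klip}) and (\ref{nuR}), the functions
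\[
\tau\mapsto\phi(Z_R^\tau)\qquad\mbox{and}\qquad\tau\mapsto\int\phi\big(Z_R^\tau,Z_R^{\tau'},\Phi(Z_R^\tau,Z_R^{\tau'},v)\big)\,\nu^R_\tau(dv,d\tau'),
\]
for $\phi$ on $\X$ and on $\X\times\X\times\U$ respectively, are bounded and Lipschitz with constant $e^{C(1+R)}$. Hence
\[
d_F(\nn_R[\mu],\nn_R[\mu'])+d_F(\ee_R[\mu],\ee_R[\mu'])\le e^{C(1+R)}d_F(\mu,\mu').
\]
On the other hand, with $\delta(\tau)=\cn{Z^\tau-Z_R^\tau}$, estimate (\ref{Klip}) gives
\[
d_F(\nn[\mu],\nn_R[\mu])+d_F(\ee[\mu],\ee_R[\mu])\le\int\big[\delta+(r-R)_++C(r\delta+P\delta)\big]d\mu .
\]
The right-hand side is linear in $\mu$. By (\ref{adm}), (\ref{tail}) and (\ref{epsR}), its expectation is at most $\kappa(R)$. The same holds for $\mu'$, and the triangle inequality finishes the proof.
\end{proof}

\subsection{Proof of the main results}\label{secproof}

\begin{proof}[Proof of Theorem \ref{maingen}]
The laws of a sequence of random probability measures on a Polish space are tight if and only if their means are tight \cite[Proposition 2.2]{Sz}. By Proposition \ref{comp}, every subsequence of $(\mu^N)$ thus has a further subsequence which converges in law to some $\mu$. The mean $\E\mu$ is the limit of $\bar\mu^N$, so it is admissible, and Proposition \ref{solv} applies to it.

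By Skorokhod's theorem, there are copies of $\mu^N$ and $\mu$ for which the convergence is almost sure. For them $\E\,d_F(\mu^N,\mu)\to0$, because $d_F\le2$. We apply Proposition \ref{stab} and let first $N\to\infty$ and then $R\to\infty$. In view of (\ref{ident}), this proves (i).

Under (\ref{ind}), Proposition \ref{conc} shows that $\int\phi\,d\mu$ is almost surely constant for every bounded Lipschitz $\phi$. Countably many such functions determine a measure, so $\mu$ is deterministic. The convergence then holds in probability and in mean, which is (ii).

Part (iii) follows from (\ref{ident}) and Proposition \ref{stab}, with $\Theta(\ve)=\inf_R\{e^{C(1+R)}\ve+2\kappa(R)\}$. If $\rho(s)=Ms$, then $\rho^*(M)=0$ and so $\kappa(M)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
We first write (\ref{part}) in the form (\ref{gen}). Let $Z_i=(X_i,Q_i)\in\R^{d+1}$, $z_i\equiv(X_i^0,1)$ and $a_{ik}=w_{ik}^0$. There are no edge states, so we take $v_{ik}=0$ and $\Gamma=0$ and drop $v$ from the notation. With $\chi(q)=\min\{q_+,e^{At_*}\}$, put
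\[
b(x,q)=(0,Aq),\qquad K\big((x,q),(y,q')\big)=\big(\chi(q')K_1(x-y),\ -\chi(q)\chi(q')K_2(x-y)\big).
\]
Then (\ref{coef}) and (\ref{tight}) hold. Both in (\ref{gen}) and in (\ref{lim}), the last coordinate satisfies $\partial_tQ=AQ-\chi(Q)H(t)$ with a bounded function $H\ge0$. If $Q(0)=1$, it follows that $0<Q(t)\le e^{At}$, so $\chi(Q)=Q$. Therefore $X_i$ and $w_{ji}=a_{ji}Q_i$ form the unique solution of (\ref{part}).

Take a subsequence and a deterministic limit $\mu$ as in Theorem \ref{maingen}(ii). They depend only on the initial data. The measure $\mu$ is carried by the closed set of types with an input $z\equiv(x,1)$. Write $Z^\tau=(X^\tau,Q^\tau)$ for the solution for $\mu$, and define for $\zeta\in\Lab$ and $k=1,2$
\[
\mathcal V_k(t,x,\zeta)=\int K_k(x-X^{\tau'}(t))\,\chi(Q^{\tau'}(t))\,\nu_\zeta(d\tau').
\]
For $\mu$-almost every $\tau=(z,\zeta)$ we then have $0<Q^\tau(t)\le e^{At}$ and
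\begin{equation}\label{char}
\partial_tX^\tau=\mathcal V_1(t,X^\tau,\zeta),\qquad\partial_tQ^\tau=Q^\tau\big[A-\mathcal V_2(t,X^\tau,\zeta)\big].
\end{equation}

Next we move the labels to $[0,1]$. Let $\lambda$ be the $\Lab$-marginal of $\mu$, and let $\psi:[0,1]\to\Lab$ be a Borel map which carries Lebesgue measure to $\lambda$. Disintegrate Lebesgue measure as $\int\ell_\zeta\,\lambda(d\zeta)$, where the $\ell_\zeta$ are probability measures and $\ell_\zeta(\psi=\zeta)=1$ for $\lambda$-almost every $\zeta$. Define
\begin{equation}\label{deff}
f(t,dx,\xi,d\eta)=\int_{\tau=(z,\zeta)}\chi(Q^\tau(t))\,\delta_{X^\tau(t)}(dx)\,\ell_\zeta(d\eta)\ \nu_{\psi(\xi)}(d\tau).
\end{equation}
Then $V_k[f](t,x,\eta)=\mathcal V_k(t,x,\psi(\eta))$.

Since $\mu P\ll\mu$, for almost every $\xi$ the following hold at $\nu_{\psi(\xi)}$-almost every $\tau=(z,\zeta)$: the bound on $Q^\tau$, the equations (\ref{char}), and $\ell_\zeta(\psi=\zeta)=1$. For such $\tau$ and $\ell_\zeta$-almost every $\eta$,
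\[
\partial_t\big(Q^\tau\varphi(X^\tau)\big)=Q^\tau\big[\nabla\varphi\cdot V_1[f]+\varphi\,(A-V_2[f])\big](t,X^\tau,\eta).
\]
Integrating in time and against $1_J(\eta)\,\ell_\zeta(d\eta)\,\nu_{\psi(\xi)}(d\tau)$ gives (\ref{weak}). The bounds (\ref{marg}) follow from (\ref{adm}) with $h(z,\zeta)=\ell_\zeta(J)$, for which $\int h\,d\mu=|J|$.

Finally, let $\phi$ be a test function for $d_F$ on $\R^d$, and put $\Psi(Z,Z',U)=\chi(Q'(t))\,\phi(X'(t))$, where $Z'=(X',Q')$. This function is bounded and Lipschitz, uniformly in $t$ and $\phi$. Moreover,
\[
\int\phi\,d\pi_t^N=\int\Psi\,d\ee^N,\qquad\int_0^1\!\int_{\R^d\times[0,1]}\phi(x)\,f(t,dx,\xi,d\eta)\,d\xi=\int\Psi\,d\ee[\mu].
\]
So the left-hand side of (\ref{final}) is at most a constant times $\E\,d_F(\ee^N,\ee[\mu])$. This tends to zero by Theorem \ref{maingen}(ii) and (iii).
\end{proof}

The label of an agent does not contain its own input. For $a_{ik}=1/N$ and no edge states, all agents have the same label, and (\ref{deff}) is the usual exchangeable mean-field solution. More generally, small weights make the labels deterministic. The next statement extends, without a rate, the propagation of independence of \cite{JPS,R} to the system (\ref{gen}) and to unbounded degrees.

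\begin{prop}\label{poi}
Suppose that the columns $(z_k,(a_{ik},v_{ik})_{i\le N})$, $k=1,\dots,N$, are independent, and that $\sn\E\max_ka_{ik}\to0$. Then there are deterministic labels $\bar\xi_i$ and independent processes $\bar Z_i$, each a function of $z_i$ alone, such that
\[
\sn\E D(\xi_i,\bar\xi_i)+\sn\E\cn{Z_i-\bar Z_i}\longrightarrow0 .
\]
\end{prop}

By Theorem \ref{maingen}, no subsequence is needed if $\mu^N$ converges. The converse is a continuous-time version of the separation results in \cite{AGL,Boker}.

\begin{prop}\label{nec}
Assume (\ref{ind}), and let all inputs be constant in time. Suppose that $\mu^N$ does not converge in law. Then one can append to the states finitely many coordinates with zero input, and choose coefficients satisfying (\ref{coef}), so that $\sn\delta_{Z_i(t_*)}$ does not converge in law.
\end{prop}

Both propositions are proved in the Appendix.

\section{Appendix}

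\subsection{Technical proof from Chapter 2}

\begin{proof}[Proof of Lemma \ref{layers}]
In this proof, constants depend only on $\rho$ and $\gamma$. The function $\Lambda(s)=\rho(s)/s$ is continuous and nonincreasing. Since $\sum1/\Lambda(s_k)<\infty$, it tends to infinity as $s\to0$. Fix $p_0\ge1$ with $2^{p_0}>\rho(1)$. For $p\ge p_0$ choose $u_p\in(0,1)$ with $\Lambda(u_p)=2^p$. The $u_p$ decrease, and $u_p\le2^{-p}\rho(1)$. Let $n_p$ be the number of points $s_k$ in $(u_{p+1},u_p]$. Then
\begin{equation}\label{np}
\sum_p2^{-p}n_p\le2\sum_k1/\Lambda(s_k)<\infty .
\end{equation}

Call $s_k$ \emph{good} if $\omega(s_k)=\gamma(s_k)$. Let $\sigma_1>\sigma_2>\dots$ enumerate all the $u_p$ and all good $s_k\le u_{p_0}$. Then $\sum\sigma_l<\infty$. Each interval $(\sigma_{l+1},\sigma_l]$ lies in exactly one interval $(u_{p+1},u_p]$; we write $p=p(l)$. Let $k_l$ be the number of points $s_k$ in $(\sigma_{l+1},\sigma_l]$. We claim that
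\begin{equation}\label{step}
\omega(\sigma_{l+1})\ge2^{-k_l-1}\rho(\sigma_l).
\end{equation}
To see this, list $\sigma_l$, the points $s_k$ in $(\sigma_{l+1},\sigma_l)$, and $\sigma_{l+1}$ in decreasing order. Two consecutive points $x>x'$ lie in one interval $[s_{k+1},s_k]$, so $\omega(x')\ge\rho(s_k)/2\ge\rho(x)/2$. The intermediate points are not good, so $\omega=\rho$ at each of them. There are at most $k_l+1$ steps, which gives (\ref{step}).

With $p=p(l)$, we define
\[
y_l=\begin{cases}\rho(\sigma_l)&\mbox{if }k_l\ge1,\\2^{-p/2}\rho(\sigma_l)&\mbox{if }k_l=0,\end{cases}
\qquad
m_l=\begin{cases}2^{-k_l-1}y_l&\mbox{if }\sigma_{l+1}\ne u_{p+1},\\4^{-p}\,2^{-k_l-1}y_l&\mbox{if }\sigma_{l+1}=u_{p+1}.\end{cases}
\]
If $k_l=0$, then $\sigma_l=u_p$. So, in both definitions, the second case occurs at most once for each $p$.

We verify the first bound in (\ref{lay}). The indices $j\ge l$ with $k_j=0$ contribute at most $\rho(\sigma_l)\sum_p2^{-p/2}$. If $j<j'<j''$ are consecutive among the remaining indices, then $(\sigma_{j''},\sigma_j]$ contains two of the points $s_k$. By (\ref{sk}), $\rho(\sigma_{j''})\le\rho(\sigma_j)/2$. So the remaining indices contribute at most $4\rho(\sigma_l)$.

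For the second bound, let $j\ge l$ and $p=p(j)$. Suppose first that $\sigma_{j+1}=u_{p+1}$. By concavity of $\gamma$,
\[
\rho(u_{p+1})=2^{p+1}u_{p+1}\le2^{p+1}\gamma(u_{p+1})/\gamma(1).
\]
With (\ref{step}) this gives $m_j\le4^{-p}\omega(u_{p+1})\le C2^{-p}\gamma(\sigma_{l+1})$, which is summable in $p$. Otherwise $\sigma_{j+1}$ is a good $s_k$, and (\ref{step}) gives $m_j\le\omega(\sigma_{j+1})=\gamma(\sigma_{j+1})$. Since $\omega(s_{k+1})\le\omega(s_k)/2$, these terms add up to at most $2\gamma(\sigma_{l+1})$.

For the third bound, note that $\sigma_l/y_l\le2^{-p}$ if $k_l\ge1$, and $\sigma_l/y_l\le2^{-p/2}$ if $k_l=0$. Also $\sum_{l:\,p(l)=p}k_l=n_p$. Hence
\[
\sum_{l:\,p(l)=p}\frac{\sigma_l}{y_l}\Big(1+\log\frac{y_l}{m_l}\Big)\le C\big(2^{-p}n_p+p\,2^{-p/2}\big),
\]
which is summable in $p$ by (\ref{np}). Discarding finitely many initial terms, we obtain $\sum\sigma_l\le1/4$.
\end{proof}

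\subsection{Technical proofs from Section \ref{secproof}}

\begin{proof}[Proof of Proposition \ref{poi}]
Let $G'$ and $G''$ be independent copies of $G$. By conditioning on $G$, (\ref{deg}) remains true when the $h_i$ also depend on these copies. We prove by induction on $n$ that
\[
y_n:=\sn\E D_n(\xi_i,\xi_i')\longrightarrow0\quad\mbox{as }N\to\infty .
\]
We have $y_0=0$. Assume the claim for $n$, and set
\[
\lambda_i=\sum_ka_{ik}\delta_{(v_{ik},z_k,\xi_k'')},\qquad\lambda_i'=\sum_ka'_{ik}\delta_{(v'_{ik},z'_k,\xi_k'')} .
\]
By (\ref{deg}), $\sn\E\,d_F^{\,n}(\nu_{\xi_i},\lambda_i)\le\gamma(y_n)$, and the same holds with primes. So (\ref{Dnu}) gives
\[
y_{n+1}\le2\gamma(y_n)+\sn\E\,d_F(\lambda_i,\lambda_i').
\]

By (\ref{tight}), (\ref{deg}) and Proposition \ref{comp}, the three marginals of $\sn\E\lambda_i$ are tight. Given $\ve>0$, we can therefore choose disjoint Borel sets $F_1,\dots,F_J$ of diameter at most $\ve$ which carry all but $\ve$ of this measure, for every $N$. Then
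\[
\sn\E\,d_F(\lambda_i,\lambda_i')\le2\ve(1+\rho(1))+\sum_{l=1}^J\sn\E|\lambda_i(F_l)-\lambda_i'(F_l)| .
\]
Given $G''$, the difference $\lambda_i(F_l)-\lambda_i'(F_l)$ is a sum over $k$ of independent symmetric variables, bounded by $\max\{a_{ik},a'_{ik}\}$. Inserting independent random signs, we bound its first absolute moment by
\[
2\,\E\Big(\sum_ka_{ik}^2\Big)^{1/2}\le2\,\E\big(r_i\max_ka_{ik}\big)^{1/2}.
\]
By the Cauchy--Schwarz inequality, the average over $i$ is at most $2(\rho(1)\sn\E\max_ka_{ik})^{1/2}$, which tends to zero. Hence $y_{n+1}\to0$.

By (\ref{DDn}), $\eta_N:=\sn\E D(\xi_i,\xi_i')\to0$. Fixing a suitable realization of $G'$, we obtain deterministic labels with $\sn\E D(\xi_i,\bar\xi_i)\le\eta_N$. Put $\bar Z_i=Z_R^{(z_i,\bar\xi_i)}$. By Lemma \ref{trunc} and Proposition \ref{solv},
\[
\sn\E\cn{Z_i-\bar Z_i}\le\epsilon(R)+e^{C(1+R)}\eta_N .
\]
It remains to let $R=R_N$ tend to infinity slowly enough.
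\end{proof}

\begin{proof}[Proof of Proposition \ref{nec}]
By Theorem \ref{maingen}, $\mu^N$ has two distinct deterministic limit points $\mu$ and $\mu'$. They are carried by the closure $\T_c$ of the set of types that occur in networks with constant inputs. For $\tau\in\T_c$, the input $z$ is constant, and $\nu_\tau$ is carried by pairs $(v,\tau')$ with $v$ constant and $\tau'\in\T_c$.

We define continuous maps from $\T_c$ to countable products of lines by $g_0(\tau)=z(0)$ and
\[
g_{n+1}(\tau)=\Big(g_n(\tau),\ \Big(\int\phi(v(0),g_n(\tau'))\,\nu_\tau(dv,d\tau')\Big)_\phi\Big).
\]
Here $\phi$ runs through a countable family of bounded Lipschitz functions, each depending on finitely many coordinates, which determines finite measures.

We claim that $g_n(\tau)=g_n(\tilde\tau)$ implies $z=\tilde z$ and $D_n(\xi,\tilde\xi)=0$. This is clear for $n=0$. Suppose that it holds for $n$. On the set carrying the measures $\nu_\tau$, every test function for $d_F^{\,n}$ is constant on the fibres of the map $(v,\tau')\mapsto(v(0),g_n(\tau'))$. By Lusin's separation theorem \cite[Theorem 14.7]{Kec}, which says that disjoint analytic sets are separated by a Borel set, it is a Borel function of this map. If $g_{n+1}(\tau)=g_{n+1}(\tilde\tau)$, then $\nu_\tau$ and $\nu_{\tilde\tau}$ have the same image under this map. So $d_F^{\,n}(\nu_\tau,\nu_{\tilde\tau})=0$, and (\ref{Dnu}) proves the claim for $n+1$.

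Thus $g=(g_n)_n$ is continuous and injective on $\T_c$. By the Lusin--Souslin theorem \cite[Theorem 15.1]{Kec}, it maps Borel sets to Borel sets, so $g_\#\mu\ne g_\#\mu'$. Hence finitely many coordinates $g^1,\dots,g^J$ of $g$ have different joint laws under $\mu$ and $\mu'$. We enlarge and order this list so that it begins with the $d_1$ coordinates of $g_0$, and so that for $l>d_1$
\[
g^l(\tau)=\int\phi_l\big(v(0),g^1(\tau'),\dots,g^{l-1}(\tau')\big)\,\nu_\tau(dv,d\tau').
\]

Choose Lipschitz functions $\chi_l$ of integral one, supported in disjoint successive subintervals of $(0,t_*)$. Keep the original coordinates constant and take $\Gamma=0$. Append a clock $T_i$ and coordinates $Z_i^l$, $d_1<l\le J$, all starting from zero, with
\[
\partial_tT_i=1,\qquad\partial_tZ_i^l=\chi_l(T_i)\sum_ka_{ik}\,\phi_l(U_{ik},Z_k^1,\dots,Z_k^{l-1}).
\]
These coefficients satisfy (\ref{coef}). By (\ref{exact}) and induction on $l$, we have $Z_i^l(t_*)=g^l(\tau_i)$. So the empirical measure of the final states has two distinct limit points.
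\end{proof}

\end{document}
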